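\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb,paralist,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\df}{\mathrm{d}_{dF}}
\newcommand{\opt}{\mathrm{opt}_k}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\algobox}[2]{\begin{center}\fbox{\parbox{0.94\textwidth}{\textbf{#1}#2}}\end{center}}

\title{Space-optimal distance oracles for short Fr\'echet queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much must be remembered about a long curve in $\RR^d$ in order to approximate, within a factor $1+\eps$, its discrete Fr\'echet distance to any query curve with $k$ vertices? Driemel, Psarros and Schmidt showed that the answer does not depend on the length of the curve. The best bound so far, due to Filtser and Filtser, is $\OO(1/\eps)^{kd}\log\eps^{-1}$ words. We determine the exact exponent of $1/\eps$ for all $k\ge2$ and $d\ge1$. For $k\ge5$ and $d\ge2$, the number of bits that is necessary and sufficient is
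\[
\Theta(1/\eps)^{\,kd-(5d-3)/2}.
\]
The upper bound is achieved by a deterministic streaming algorithm. The lower bound is unconditional, and it holds for randomized static data structures with unlimited query time. For fixed $k\ge4$ and $d$ the two bounds agree up to a constant factor, and for $k\in\{2,3\}$ up to a factor $\log\eps^{-1}$. In constant dimension and for $k\ge3$, queries take time $\eps^{-(d-1)}(k\log\eps^{-1})^{\OO(1)}$. A tradeoff lowers this to $(k\log\eps^{-1})^{\OO(1)}$ with space exponent $kd-(3d-1)/2$.
\end{abstract}

\section{Introduction}

A recorded trajectory may have millions of vertices, while the patterns that one compares it with often have only a few. It is then natural to replace the trajectory by a summary from which its distance to any short curve can be estimated. Such a summary is called a \emph{distance oracle}. For the discrete Fr\'echet distance, Driemel, Psarros and Schmidt~\cite{DPS19} constructed $(1+\eps)$-approximate oracles whose size is independent of the input curve. Filtser and Filtser~\cite{FF23} reduced the size to $\OO(1/\eps)^{kd}\log\eps^{-1}$ and achieved the same bound in a stream.

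Both oracles tabulate an answer for every relevant query curve on a grid. A query has $kd$ coordinates, so $kd$ is the natural limit for the exponent under this approach. On the other hand, no known lower bound excluded a size such as $2^{\OO(kd)}\eps^{-\OO(d)}$. In this paper we find the true exponent. Every query vertex in the interior of the query contributes the full $d$. The first two and the last two vertices are cheaper: together they contribute $3(d+1)/2$ instead of $4d$.

\subsection{Preliminaries}

Let $\XX^d_m=(\RR^d)^m$ be the set of \emph{curves} with $m$ vertices, and let $\circ$ denote concatenation. We describe a \emph{traversal} of $X=x_1,\dots,x_m$ and $q=q_1,\dots,q_k$ by non-empty index intervals $I_j=[s_j,t_j]$, $j\in[k]$, with $s_1=1$, $t_k=m$ and $s_{j+1}\in\{t_j,t_j+1\}$. The vertex $q_j$ is \emph{matched} to the $x_i$ with $i\in I_j$. The discrete Fr\'echet distance is
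\[
\df(X,q)=\min_{(I_1,\dots,I_k)}\ \max_{j\in[k]}\ \max_{i\in I_j}\|x_i-q_j\| .
\]
It satisfies the triangle inequality. A \emph{$(1+\eps)$-distance oracle} for $X$ returns, for any $q\in\XX_k^d$, a value in $[\df(X,q),(1+\eps)\df(X,q)]$. Shorter queries are handled by repeating a vertex. Throughout, $0<\eps\le1/2$.

Let $\opt(X)=\min_{q\in\XX_k^d}\df(X,q)$. This value cannot decrease when a vertex is appended to $X$. We use the following result as a black box.

\begin{theorem}[{\cite[Section 3.2]{DPS19}}; see also \cite{FF23}]\label{thm:simp}
A deterministic streaming algorithm that stores $\OO(k)$ points and takes $\OO(k)$ time per vertex maintains a curve $\Pi$ with at most $k$ vertices and a number $L$ such that $\df(X,\Pi)\le L\le 8\,\opt(X)$.
\end{theorem}

By taking a running maximum we may assume that $L$ never decreases.

Our algorithms use a real RAM with the floor function. We count space in bits, and list separately the few points that are stored with full precision. All constants in space bounds are absolute. Time bounds are stated for constant $d$. The grids and nets that we use are independent of the input up to translation and scaling, and we treat them as part of the algorithm.

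\subsection{Previous work}

Table~\ref{tab} lists the known $(1+\eps)$-distance oracles whose size does not depend on $m$. In a stream, the bound of~\cite{DPS19} grows by a factor $(\log m)^{\OO(kd)}$, whereas that of~\cite{FF23} is unchanged. For approximate near neighbor (ANN) searching among $n$ curves, Filtser, Filtser and Katz~\cite{FFK23} obtain space $n\cdot\OO(1/\eps)^{kd}$. On the line, Driemel et al.~\cite{DHPSY26} show that the summary can itself be a curve, with a number of vertices that depends only on $k$ and $\eps$. The case $k=1$ is the farthest point problem, which is solved by $\eps$-kernels~\cite{AHV04}; we do not consider it.

\begin{table}[t]\centering\small
\renewcommand{\arraystretch}{1.3}
\caption{$(1+\eps)$-distance oracles for $k\ge5$ and $d\ge2$. Here $e=kd-(5d-3)/2$.}\label{tab}
\begin{tabular}{|c|c|l|}\hline
Space & Query & Comments\\\hline\hline
$k^k\,\OO(1/\eps)^{kd}\log^k\eps^{-1}$ words & $\OO(k^2+\log\eps^{-1})$ & static, \cite{DPS19}\\
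$\OO(1/\eps)^{kd}\log\eps^{-1}$ words & $\tilde\OO(k)$ & stream, \cite{FF23}\\\hline\hline
$\OO(1/\eps)^{e}$ bits & $\eps^{-(d-1)}(k\log\eps^{-1})^{\OO(1)}$ & stream, Thm.~\ref{thm:main}\\
$\OO(1/\eps)^{kd-(3d-1)/2}\log\eps^{-1}$ bits & $(k\log\eps^{-1})^{\OO(1)}$ & stream, Thm.~\ref{thm:tradeoff}\\
$\Omega(1/\eps)^{e}$ bits & any & lower bound, Thm.~\ref{thm:lower}\\\hline
\end{tabular}
\end{table}

Earlier lower bounds concern fixed approximation factors. Driemel and Psarros~\cite{DP21} show that a cell-probe oracle with a constant number of probes needs space $2^{\Omega(kd)}$ when $d=\Theta(\log m)$. Meintrup, Munteanu and Rohde~\cite{MMR19} rule out compression when the queries may be as long as the input. Blank~\cite{Bla26}, building on~\cite{Bri14,BM16}, bounds the query time from below under the Orthogonal Vectors Hypothesis. None of these results addresses the dependence of the space on $\eps$.

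\subsection{Our results}

Our bounds are expressed in terms of the exponent
\[
e=e(k,d)=\begin{cases}
(d+1)/2 & k=2,\\
d & k=3,\\
(3d+1)/2 & k=4,\\
k-2 & k\ge5,\ d=1,\\
kd-(5d-3)/2 & k\ge5,\ d\ge2.
\end{cases}
\]

\subsubsection{Distance oracles}

The next two theorems are proved in Section~\ref{sec:stream}.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $d\ge1$. A deterministic algorithm maintains a $(1+\eps)$-distance oracle for a curve in $\RR^d$ that is given as a stream of unknown length. It stores $\OO(k\log\eps^{-1})$ points and numbers, and in addition
\[
2^{\OO(kd)}\eps^{-e}\ \text{ bits if }k\ge4,\qquad 2^{\OO(d)}\eps^{-e}\log\eps^{-1}\ \text{ bits if }k\in\{2,3\}.
\]
For $k\ge3$, a query takes time $\eps^{-(d-1)}(k\log\eps^{-1})^{\OO(1)}$, and the time per input vertex is at most $(k\log\eps^{-1})^{\OO(1)}$ times the space bound.
\end{theorem}

\begin{theorem}\label{thm:tradeoff}
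Let $k\ge5$, $d\ge2$ and $\gamma\in[\eps,1]$. Theorem~\ref{thm:main} also holds with $2^{\OO(kd)}\eps^{-e}\gamma^{-(d-1)}\log\eps^{-1}$ bits and query time $(\gamma/\eps)^{d-1}(k\log\eps^{-1})^{\OO(1)}$. For all $k\ge3$ and $d\ge1$, query time $(k\log\eps^{-1})^{\OO(1)}$ is achieved with $2^{\OO(kd)}\eps^{-(kd-(3d-1)/2)}\log\eps^{-1}$ bits.
\end{theorem}

For example, for queries with five vertices in the plane, the space drops from $\eps^{-10}\log\eps^{-1}$ words to $\eps^{-6.5}$ bits. The gain over~\cite{FF23} concerns short queries. Once $k\ge\log\eps^{-1}$ it is absorbed by the factor $2^{\OO(kd)}$, and Theorem~\ref{thm:lower} below shows that the bound of~\cite{FF23} is then optimal up to such a factor.

\subsubsection{Techniques I}

As in~\cite{DPS19,FF23}, a simplification reduces the problem to $\OO(\log\eps^{-1})$ scales, and at each scale we need additive error $\eps$. We then combine three ideas.

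First, we cut the input into about $\eps^{-(d+1)/2}$ blocks such that, up to a small error, $q_1$ or $q_k$ can be matched to all of any block that it touches. These two vertices then disappear from the tables. Second, the outermost remaining vertices interact with a block in a restricted way. Each is either matched to a single vertex, or it is best matched to as many vertices as possible. In the first case we write its ball as an approximate union of balls from a fixed family of size $\eps^{-(d+1)/2}$, and in the second case as an approximate intersection. Third, the tables of adjacent blocks can be merged without any loss.

The fixed family is centered on $\sqrt\eps$-nets of spheres. This device goes back to Dudley~\cite{Dud74}. Its use for intersections is familiar from $\eps$-kernels~\cite{AHV04}, and its use for unions from Steiner spanners~\cite{LS19}. Varying the radius of the spheres gives a tradeoff in the manner of~\cite{AMM09}. Composing summaries by dynamic programming over the query is taken from~\cite{DPS19}, and starting a new scale from the current simplification follows~\cite{FF23}.

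\subsubsection{Lower bounds}

The following statements are proved in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\eps_0>0$ such that the following holds for all $k\ge2$, $d\ge1$ and $\eps\le\eps_0$. Every randomized $(1+\eps)$-distance oracle that answers each fixed query correctly with probability at least $2/3$ needs $2^{-\OO(kd)}\eps^{-e}$ bits in the worst case. This holds for any preprocessing and query time, and already for inputs with $2^{\OO(kd)}\eps^{-e}$ vertices and $\OO(\log(d/\eps))$ bits per coordinate.
\end{theorem}

On such inputs, the points stored by Theorem~\ref{thm:main} fit within its bit bound. Hence $e(k,d)$ is the optimal exponent. The same construction shows that the exponent of~\cite{FFK23} for ANN is optimal up to an additive $\OO(d)$, and it limits complexity reductions like that of~\cite{DHPSY26}.

\begin{corollary}\label{cor}
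Let $k\ge2$, $d\ge1$ and $\eps\le\eps_0$.
\begin{compactenum}[(i)]
\item A $(1+\eps)$-ANN data structure for $n$ curves and queries in $\XX_k^d$ needs $n\cdot2^{-\OO(kd)}\eps^{-(e-1)}$ bits, counting whatever it stores of the input.
\item There is a curve $X$ such that every curve $X'$ with $|\df(X',q)-\df(X,q)|\le\eps\,\df(X,q)$ for all $q\in\XX_k^d$ has at least $2^{-\OO(kd)}\eps^{-e}/\log\eps^{-1}$ vertices.
\end{compactenum}
\end{corollary}

We leave open whether, for $d\ge2$, optimal space and query time $(k\log\eps^{-1})^{\OO(1)}$ can be achieved together. We also do not close the logarithmic gap for $k\in\{2,3\}$, and we do not treat the doubling spaces studied in~\cite{DPS19}.

\subsubsection{Techniques II}

We encode a bit string in a curve so that each bit is revealed by one query. The curve is a sequence of gadgets, and $q_1$ and $q_k$ absorb all but one of them. This OR-construction is due to Bringmann~\cite{Bri14}; see also~\cite{BM16,DP21,Bla26}. In those reductions a query vertex carries a bit or selects from a fixed alphabet. We design the gadgets so that it carries as much geometric information as the upper bound allows. Moreover, we let $q_1$ and $q_k$ select one of about $\eps^{-(d+1)/2}$ independent groups of gadgets.

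\section{A distance oracle for one scale}\label{sec:scale}

In this section we fix $\eps\le\gamma\le1/400$ and consider queries $q\in\XX_k^d$ with
\[
r:=\df(X,q)\in[1/40,\,3/2].
\]
We estimate $r$ with additive error $\OO(\eps)$. We assume $k\ge3$ until the last paragraph.

\paragraph{Probes}
A \emph{probe} is a function $w:\RR^d\to\RR\cup\{-\infty\}$. For a curve $Y$ with vertices $y_i$ and a sequence of probes, let
\[
F(Y;w_1,\dots,w_l)=\min_{(I_1,\dots,I_l)}\ \max_{j\in[l]}\ \max_{i\in I_j}w_j(y_i),
\]
where the minimum is over all traversals. A point $p$ stands for the probe $x\mapsto\|x-p\|$, so that $F(X;q)=\df(X,q)$. The \emph{wildcard} $*$ is the constant probe $-\infty$. We write $w_{[a,b]}$ for $w_a,\dots,w_b$. The following facts are immediate from the definition; the second is the recurrence of~\cite[Section 3.1]{DPS19}.

\begin{observation}\label{obs}
\begin{compactenum}[(i)]
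\item If $w_j\le\max(w'_j,a)+b$ on the vertices of $Y$ for all $j$, then $F(Y;w)\le\max(F(Y;w'),a)+b$. Adding one constant to all probes adds it to $F$.
\item $F(Y\circ Y';w_{[1,l]})$ is the minimum of $\max\big(F(Y;w_{[1,j]}),F(Y';w_{[j',l]})\big)$ over all $j,j'\in[l]$ with $j'\in\{j,j+1\}$.
\end{compactenum}
\end{observation}

At the ends of a sequence, $F$ commutes with pointwise maxima and minima.

\begin{lemma}\label{lem:ends}
Let $W$ be a finite set of probes and $v$ a possibly empty sequence of probes. Then
\[
F(Y;\max W,v)=\max_{w\in W}F(Y;w,v),\qquad F(Y;*,\min W,v)=\min_{w\in W}F(Y;*,w,v).
\]
The symmetric identities hold at the right end.
\end{lemma}
\begin{proof}
In each identity, one inequality follows from monotonicity. For the first identity, take an optimal traversal for each $w\in W$, and choose the one whose interval $I_1$ is shortest. This interval is contained in all the other first intervals. Hence every $w\in W$ is bounded on it by the right-hand side.

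For the second identity, take an optimal traversal for the left-hand side, with $I_2=[s,t]$. Replacing $I_1,I_2$ by $[1,t],[t,t]$ does not increase the cost. Now choose the $w\in W$ that minimizes $w(y_t)$.
\end{proof}

\paragraph{Portal construction}
The next lemma expresses the distance to a point as a maximum, and also as a minimum, over a small fixed set of \emph{portals}.

\begin{lemma}\label{lem:portals}
For $c\in\RR^d$ and $\beta\ge\eps$ there is a set $Z=Z(c,\beta)$ of $2^{\OO(d)}(\beta/\eps)^{(d-1)/2}$ points on the sphere of radius $2\beta$ around $c$ such that, for all $x\in\RR^d$ and all $p$ with $\|p-c\|\le\beta$,
\begin{align}
\|x-p\|-\eps\ \le\ \max_{z\in Z}\big(\|x-z\|-\|z-p\|\big)\ &\le\ \|x-p\|,\label{eq:outer}\\
\|x-p\|\ \le\ \min_{z\in Z}\big(\|x-z\|+\|z-p\|\big)\ &\le\ \max(\|x-p\|+\eps,\,10\beta).\label{eq:inner}
\end{align}
\end{lemma}
\begin{proof}
Let $Z$ be a $\sqrt{\eps\beta}$-net of the sphere. The upper bound in~\eqref{eq:outer} and the lower bound in~\eqref{eq:inner} are the triangle inequality. Let $z^*$ be a point on the sphere and $z$ its nearest net point. Let $a$ be any point with $A:=\|z^*-a\|\ge\beta$, and put $u=(z^*-a)/A$. From $\sqrt{A^2+B}\le A+B/(2A)$ we get
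\begin{equation}\label{eq:taylor}
\|z-a\|\le A+\langle z-z^*,u\rangle+\frac{\|z-z^*\|^2}{2A}\le\langle z-a,u\rangle+\frac\eps2 .
\end{equation}
Note that every point on the sphere has distance between $\beta$ and $3\beta$ from $p$.

For~\eqref{eq:outer}, write $p-x=\|p-x\|u$ with a unit vector $u$, and let $z^*$ be the point where the ray from $p$ in direction $u$ meets the sphere. By~\eqref{eq:taylor} with $a=p$,
\[
\|x-z\|\ge\langle z-x,u\rangle=\|x-p\|+\langle z-p,u\rangle\ge\|x-p\|+\|z-p\|-\eps/2 .
\]
For~\eqref{eq:inner}, if $\|x-p\|\le4\beta$ then every portal gives a sum of at most $10\beta$. Otherwise the segment $px$ meets the sphere in a point $z^*$ at distance at least $\beta$ from both endpoints. Adding~\eqref{eq:taylor} for $a=p$ and for $a=x$ gives $\|z-p\|+\|z-x\|\le\|x-p\|+\eps$.
\end{proof}

\paragraph{Pieces and blocks}
We split $X$ greedily into \emph{pieces}. The first vertex $o$ of a piece is its \emph{origin}, and the next piece begins at the first later vertex whose distance from $o$ exceeds $4$. For $z\in\RR^d$ define the rounded distance
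\[
D_z(x)=\eps\lceil\|x-z\|/\eps\rceil .
\]
Fix a piece and let $Z_0=Z(o,6)$. A vertex $x$ of the piece is a \emph{prefix record} if, for some $z\in Z_0$, the value $D_z(x)$ is strictly larger than the value of $D_z$ at every earlier vertex of the piece. \emph{Suffix records} are defined in the same way with later vertices. We cut the piece before every prefix record and after every suffix record, and call the resulting subcurves \emph{blocks}.

\begin{lemma}\label{lem:records}
\begin{compactenum}[(i)]
\item Let $y$ be a vertex of a piece and let $\|p-o\|\le6$. The piece has a prefix record $x$ that is not after $y$ and satisfies $\|y-p\|\le\|x-p\|+2\eps$. The symmetric statement holds for suffix records.
\item If $X$ can be split into at most $k$ subcurves of diameter at most $\Delta\le4$, then there are at most $k$ pieces, and at most $2^{\OO(d)}k\,\eps^{-(d-1)/2}(1+\Delta/\eps)$ records and blocks.
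\end{compactenum}
\end{lemma}
\begin{proof}
(i) By~\eqref{eq:outer}, some $z\in Z_0$ satisfies $\|y-p\|\le\|y-z\|-\|z-p\|+\eps$. Among the vertices of the piece up to $y$, let $x$ be the first that maximizes $D_z$. Then $x$ is a prefix record and $\|y-z\|\le\|x-z\|+\eps$. The triangle inequality gives the claim.

(ii) Consecutive origins are more than $4$ apart, so each subcurve contains at most one origin. The common refinement of the pieces and the subcurves therefore has at most $2k$ members. On each of them, $D_z$ takes at most $2+\Delta/\eps$ values, so $z$ gives rise to at most that many records of either kind.
\end{proof}

We build a balanced binary tree on the blocks of each piece. A \emph{node} is identified with the concatenation of the blocks below it.

\paragraph{Tables}
Fix a piece with origin $o$. Let $\Gamma_\beta$ consist of the points of the grid $o+(\beta/\sqrt d)\ZZ^d$ within distance $7$ of $o$. For $\beta\le1$, comparing volumes gives $|\Gamma_\beta|=2^{\OO(d)}\beta^{-d}$, and every point within distance $6$ of $o$ is within distance $\beta$ of $\Gamma_\beta$. We use two kinds of probes:
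\begin{compactitem}
\item \emph{grid probes} $D_g$, where $g\in\Gamma_\eps$;
\item \emph{portal probes} $D_z+\sigma$, where $z\in Z(c,\gamma)$ for some $c\in\Gamma_\gamma$, and the \emph{offset} $\sigma\in\eps\ZZ$ satisfies $|\sigma|\le4\gamma$.
\end{compactitem}
A sequence is \emph{admissible} if it contains at most $k-2$ probes other than wildcards and has the form
\[
\text{wildcard},\quad\text{portal probe},\quad\text{at most $\max(k-4,0)$ grid probes},\quad\text{portal probe},\quad\text{wildcard},
\]
where each of the five components may be missing. The single probes $D_z$ with $z\in Z_0$ are also admissible. The \emph{table} of a node $Y$ holds $F(Y;w)$ for all admissible $w$. By Observation~\ref{obs}(i), sequences without grid probes that differ by a common shift of the offsets can share one entry, and we store only one.

\begin{lemma}\label{lem:size}
Put $P=\gamma^{-d}(\gamma/\eps)^{(d-1)/2}$ and $H=\gamma/\eps$. Up to a factor $2^{\OO(kd)}$, the number of entries of a table is at most
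\[
P\quad(k=3),\qquad P^2H\quad(k=4),\qquad P^2H^2\eps^{-d(k-4)}\quad(k\ge5).
\]
Each entry needs $\OO(\log\eps^{-1})$ bits. If $\gamma$ is a constant and $k\ge4$, then the displayed bounds also hold for the number of bits. An entry can be read in time $(k\log\eps^{-1})^{\OO(1)}$.
\end{lemma}
\begin{proof}
There are $2^{\OO(d)}P$ portals, $\OO(H)$ offsets and $2^{\OO(d)}\eps^{-d}$ grid probes, and $|Z_0|\le2^{\OO(d)}P$. For $k\le4$ there are no grid probes in admissible sequences, so one offset is saved by shifting. This gives the counts. Every finite entry is a multiple of $\eps$ of absolute value $\OO(1)$.

Let $\gamma$ be constant and $k\ge4$. Group the entries with two portal probes into rows in which only the last offset varies. A row has length $\OO(1/\eps)$. By Observation~\ref{obs}(i), each entry exceeds its predecessor by $0$ or $\eps$. We store these differences with one bit each, and every $\lceil\log\eps^{-1}\rceil$-th entry in full. A row then takes $\OO(1/\eps)$ bits. The number of rows, and also the number of all remaining entries, is at most $2^{\OO(kd)}\eps$ times the displayed bound.
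\end{proof}

\paragraph{Query algorithm}
Let $\tilde q=*,q_2,\dots,q_{k-1},*$ be the query with its end vertices replaced by wildcards.

\begin{lemma}\label{lem:eval}
Let $Y$ be a node, and let $s$ be a contiguous subsequence of $\tilde q$ or one of the single points $q_1,q_k$. With $2^{\OO(d)}(\gamma/\eps)^{d-1}$ table lookups we can compute a value $\hat F(Y;s)$ such that
\[
F(Y;s)\le\hat F(Y;s)+3\eps,\qquad\text{and}\qquad\hat F(Y;s)\le\max(F(Y;s),r)+3\eps\quad\text{if }F(Y;s)\le2 .
\]
For $s=q_1$ and $s=q_k$, the value $\hat F(Y;s)$ is the maximum of $\hat F(B;s)$ over the blocks $B$ of $Y$.
\end{lemma}
\begin{proof}
If $s$ contains only wildcards, return $-\infty$. If a point of $s$ is farther than $6$ from $o$, then $F(Y;s)>2$ and we return $\infty$. Otherwise, for each point $p$ of $s$, choose $g\in\Gamma_\eps$ within distance $\eps$ of $p$ and $c\in\Gamma_\gamma$ within distance $\gamma$ of $p$. Define
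\[
p^0=D_g,\qquad p^-=\max_{z\in Z(c,\gamma)}\big(D_z-D_z(p)\big),\qquad p^+=\min_{z\in Z(c,\gamma)}\big(D_z+D_z(p)\big).
\]
Since $D_z(p)\le4\gamma$, the terms are portal probes. By Lemma~\ref{lem:portals} and $10\gamma\le r$, each $w\in\{p^0,p^-,p^+\}$ satisfies
\[
\|x-p\|-3\eps\le w(x)\le\max(\|x-p\|,r)+3\eps\qquad\text{for all }x .
\]
Replace each point $p$ of $s$ as follows. If $p$ is adjacent to a wildcard in $s$, use $p^+$. If it is not, but is the first or last element of $s$, use $p^-$. Otherwise use $p^0$. Let $\hat F(Y;s)$ be the value of $F$ on the new sequence. Observation~\ref{obs}(i) gives the two inequalities.

Only the first and the last point of $s$ are replaced by $p^+$ or $p^-$. Applying Lemma~\ref{lem:ends} to each of them in turn expresses $\hat F(Y;s)$ through at most $|Z(c,\gamma)|^2$ admissible sequences. For a single point $p$, the value $\hat F(Y;p)$ is the maximum of $p^-$ over the vertices of $Y$, or it is $\infty$ for all nodes of the piece. This gives the last claim.
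\end{proof}

Given a threshold $t$, call a block \emph{left-good} if it and all earlier blocks $B$ of $X$ satisfy $\hat F(B;q_1)\le t$. Call it \emph{right-good} if it and all later blocks satisfy $\hat F(B;q_k)\le t$. A node is left-good or right-good if all its blocks are.

\algobox{\texttt{decide}($q,t$)}{
\begin{compactenum}
\item Find the last left-good block and the first right-good block by scanning the roots and descending in the trees.
\item Write $X=Y_1\circ\dots\circ Y_n$ with as few nodes as possible, such that the left-good blocks form a union of some of these nodes, and so do the right-good blocks.
\item Accept if there are indices $a_i\le b_i$ with $a_1=1$, $b_n=k$ and $a_{i+1}\in\{b_i,b_i+1\}$ such that, for all $i$: $\hat F(Y_i;\tilde q_{[a_i,b_i]})\le t$; if $a_i=1$ then $Y_i$ is left-good; and if $b_i=k$ then $Y_i$ is right-good.
\end{compactenum}}

Step 2 produces the roots of the trees, except that at most two trees are split along a root-to-leaf path. Step 3 is a dynamic program with $\OO(nk^2)$ evaluations of $\hat F$.

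\begin{lemma}\label{lem:decide}
If \texttt{decide}$(q,t)$ accepts, then $r\le t+3\eps$. If $t\ge r+5\eps$, then it accepts.
\end{lemma}
\begin{proof}
Suppose that it accepts. Then $F(Y_i;\tilde q_{[a_i,b_i]})\le t+3\eps$ for all $i$. If $a_i=1$, then all of $Y_i$ lies within distance $t+3\eps$ of $q_1$, and if $b_i=k$ the same holds for $q_k$. We may thus replace the wildcards by $q_1$ and $q_k$ without exceeding this cost. Observation~\ref{obs}(ii) gives $r\le t+3\eps$.

Now let $t\ge r+5\eps$ and fix an optimal traversal. Suppose that $q_1$ is matched to a vertex of a block $B$. Then $q_1$ is within distance $6$ of the origin of the piece. Moreover, it is matched to the first vertex of $B$ and to all earlier vertices. No other vertex of $B$ is a prefix record, so Lemma~\ref{lem:records}(i) gives $F(B;q_1)\le r+2\eps$. Hence $\hat F(B;q_1)\le t$. The same holds for all earlier blocks, so $B$ is left-good. By Step 2, every $Y_i$ with a vertex matched to $q_1$ is left-good. The argument for $q_k$ is symmetric.

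Let $q_{[a_i,b_i]}$ be the part of $q$ that is matched to $Y_i$. Then $F(Y_i;\tilde q_{[a_i,b_i]})\le r$, and so $\hat F(Y_i;\tilde q_{[a_i,b_i]})\le t$. These indices pass Step 3.
\end{proof}

The threshold $0$ is rejected, and every threshold of at least $2$ is accepted. A binary search on $\eps\ZZ$ therefore finds an accepted $t$ such that $t-\eps$ is rejected. This value satisfies
\begin{equation}\label{eq:answer}
r-3\eps\le t\le r+6\eps .
\end{equation}

\paragraph{Curves on the line}
For $d=1$ and $k\ge5$ we save another factor $1/\eps$. Here $Z_0=\{o-12,o+12\}$. From the two values $F(Y;D_z)$, $z\in Z_0$, we obtain an interval $[c_Y-\rho_Y,c_Y+\rho_Y]$ that contains the vertices of $Y$, where $\rho_Y$ exceeds half the diameter of $Y$ by at most $\eps$.

We subdivide each piece into \emph{parts} by the min-merge rule of~\cite{BSS07}. Scanning the piece, each vertex forms a new part. Whenever there are $2k$ parts, we merge the two adjacent parts whose union has the smallest value $\rho$. The $2k$ parts form $k$ disjoint adjacent pairs. Since $X$ can be split by at most $k-1$ cuts into subcurves of half-diameter at most $\opt(X)$, one of these pairs lies inside such a subcurve. Hence every part has half-diameter at most $\opt(X)+\eps\le r+\eps$. We also cut blocks at the boundaries of parts, and we build one tree per part. This adds at most $2k$ blocks per piece, and every node $Y$ satisfies $\rho_Y\le r+2\eps$.

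The admissible sequences now consist of at most $k-2$ probes $D_z+\sigma$, with $z\in Z_0$ and $\sigma\in\eps\ZZ\cap[-19,0]$, and an optional wildcard at each end. We store them up to a common shift and compress the rows as in Lemma~\ref{lem:size}. A table then takes $2^{\OO(k)}\eps^{-(k-3)}$ bits.

It remains to verify Lemma~\ref{lem:eval} for these tables. The two trivial cases are unchanged. For $s=q_1$ or $s=q_k$ we use $p^-$, formed with the portals $Z_0$. In a subsequence $s$ of $\tilde q$, replace each point $p$ by $w=D_z-D_z(p)$, where $z=o+12$ if $p\ge c_Y$ and $z=o-12$ otherwise. On the vertices of $Y$, the probe $w(x)$ is within $\eps$ of $p-x$ in the first case, and of $x-p$ in the second. The difference of opposite sign is at most $\rho_Y$. Therefore
\[
w(x)-\eps\le|x-p|\le\max(w(x)+\eps,\rho_Y).
\]
Let $\hat F(Y;s)$ be the maximum of $\rho_Y$ and the value of $F$ on the new sequence. Both inequalities of Lemma~\ref{lem:eval} follow. Thus Lemma~\ref{lem:decide} and~\eqref{eq:answer} hold as before.

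\paragraph{Queries with two vertices}
For $k=2$ no tables are needed. We round each vertex to the grid $\Gamma_\eps$ of its piece, which changes $r$ by at most $\eps$. Let $\bar X$ be the rounded curve, with the same pieces. We store only the subsequence $X'$ of the records of $\bar X$, using $\OO(d\log\eps^{-1})$ bits for each. We claim that
\[
\df(X',q)\le\df(\bar X,q)\le\df(X',q)+2\eps ,
\]
so that $t=\df(X',q)$ satisfies~\eqref{eq:answer}.

The first and last vertex of every piece are kept. Hence a traversal of $\bar X$ restricts to one of $X'$, which proves the first inequality. For the second, take an optimal traversal of $X'$ and let $x$ be the first vertex matched to $q_2$. Match the omitted vertices before $x$ to $q_1$, and those after $x$ to $q_2$. All prefix records before $x$ are matched to $q_1$, and all suffix records after $x$ are matched to $q_2$. By Lemma~\ref{lem:records}(i), the cost grows by at most $2\eps$.

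\section{A distance oracle for the streaming setting}\label{sec:stream}

\subsection{Composition properties}

Every contiguous subsequence of an admissible sequence is admissible. By Observation~\ref{obs}(ii), the table of $Y\circ Y'$ can therefore be computed \emph{exactly} from the tables of $Y$ and $Y'$, with $\OO(k)$ lookups per entry. In particular, no error accumulates under repeated merging.

\begin{lemma}\label{lem:update}
The data structure of Section~\ref{sec:scale} can be updated when a vertex is appended to $X$, without access to earlier vertices. The working space is proportional to its size. For $k\ge3$, the time is at most $(k\log\eps^{-1})^{\OO(1)}$ times its size.
\end{lemma}
\begin{proof}
Let $k\ge3$. The new vertex starts a new piece or joins the last one. In both cases we first make it a block of its own, and compute its table directly. Appending a vertex does not turn an old vertex into a record. So all cuts of the new curve are among the current block boundaries. In each current block, only the first vertex can be a prefix record, and only the last can be a suffix record.

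Let $B_1,B_2,\dots$ be the current blocks of the last piece. By the above, the first vertex of $B_i$ is a prefix record if and only if $F(B_i;D_z)>\max_{j<i}F(B_j;D_z)$ for some $z\in Z_0$. Suffix records are recognized symmetrically. We remove all boundaries that are no longer cuts by composing tables, and then rebuild the tree from the leaves up. On the line, we first perform one step of the min-merge rule, and we keep the boundaries of parts.

For $k=2$, the maximum of $D_z$ over any prefix or suffix of a piece is attained at a record. The new records can thus be determined from the old records and the new vertex.
\end{proof}

\subsection{The main algorithm}

We run the algorithm of Theorem~\ref{thm:simp}. A \emph{scale} is a power of two $R$ with an integer exponent, and it is \emph{active} if $L\le R\le L/\eps$. For each active scale we keep the data structure of Section~\ref{sec:scale} for a curve $X_R$, with all lengths divided by $R$.

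\algobox{\texttt{read}($x$)}{
\begin{compactenum}
\item Save $\Pi_{\mathrm{old}}=\Pi$, and update $\Pi$ and $L$ with $x$.
\item Delete the data structures of the scales that are no longer active.
\item For each newly active scale $R$, build the data structure for $X_R=\Pi_{\mathrm{old}}$.
\item For each active scale $R$, append $x$ to $X_R$ using Lemma~\ref{lem:update}.
\end{compactenum}}

\algobox{\texttt{query}($q$)}{
\begin{compactenum}
\item Compute $U=\df(\Pi,q)+L$. If $L=0$, return $U$.
\item Let $R$ be the scale with $U\le R<2U$. If $R>L/\eps$, return $U$.
\item Otherwise compute the estimate $t$ of~\eqref{eq:answer} at scale $R$, and return $(t+4\eps)R$.
\end{compactenum}}

\subsection{Analysis}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tradeoff}]
We divide $\eps$ and $\gamma$ by $400$ beforehand. For Theorem~\ref{thm:main} this means $\gamma=1/400$.

\emph{Correctness.} Since $L$ never decreases, a newly active scale satisfies $R>L_{\mathrm{old}}/\eps$, where $L_{\mathrm{old}}$ is the previous value of $L$. So $X_R$ arises from $X$ by replacing a prefix by a curve at distance at most $L_{\mathrm{old}}<\eps R$ from it. Hence $\df(X,X_R)\le\eps R$ as long as $R$ is active.

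Let $r^*=\df(X,q)$. We have $L\le8r^*$, and thus $r^*\le U\le r^*+2L\le17r^*$. If $L=0$, the answer is exact. Otherwise $L\le R$ and $r^*\le R<34r^*$. If $R>L/\eps$, then $U\le r^*+2\eps R\le(1+68\eps)r^*$. In the remaining case $R$ is active, and
\[
\df(X_R,q)/R\in[1/34-\eps,\,1+\eps]\subset[1/40,\,3/2].
\]
By~\eqref{eq:answer}, the returned value lies between $r^*$ and $r^*+11\eps R\le(1+374\eps)r^*$.

\emph{Space.} We have $\df(X_R,\Pi)\le L+\eps R$. After scaling, Lemma~\ref{lem:records}(ii) therefore applies to $X_R$ with $\Delta=2(L/R+\eps)\le4$. Each of the $\OO(\log\eps^{-1})$ active scales has at most $k$ pieces, and their origins are the only points stored besides $\Pi$ and $\Pi_{\mathrm{old}}$. The number of blocks decreases geometrically with the scale. In total there are
\[
2^{\OO(d)}k^2\,\eps^{-(d-1)/2}\sum_{R\text{ active}}\Big(1+\frac{L}{\eps R}\Big)=2^{\OO(d)}k^2\,\eps^{-(d+1)/2}
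\]
records and nodes, including the additional ones for $d=1$. This settles $k=2$. For $k\ge3$ we multiply by the size of a table. For constant $\gamma$, Lemma~\ref{lem:size} and the variant for the line give the following exponents of $1/\eps$ for one table:
\[
\frac{d-1}2\ \ (k=3),\qquad d\ \ (k=4),\qquad k-3\ \ (k\ge5,\ d=1),\qquad d(k-4)+d+1\ \ (k\ge5,\ d\ge2).
\]
Adding $(d+1)/2$ gives $e(k,d)$ in each case, and a logarithmic factor is needed only for $k=3$. For general $\gamma$ we have $P^2H^2=\eps^{-(d+1)}\gamma^{-(d-1)}$, which gives the first bound of Theorem~\ref{thm:tradeoff}. For $\gamma=\eps$, a table has $2^{\OO(kd)}\eps^{-d(k-2)}$ entries for every $k\ge3$, which gives the second.

\emph{Time.} The trees have depth $\OO(\log(k/\eps))$, and there are at most $2k^2$ of them at each scale. A query makes $\OO(\log\eps^{-1})$ calls to \texttt{decide}, each with $(k\log\eps^{-1})^{\OO(1)}$ evaluations of $\hat F$. Lemma~\ref{lem:eval} gives the query time. The update time follows from Lemma~\ref{lem:update}, since Step 3 of \texttt{read} appends at most $k$ vertices per scale.
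\end{proof}

\section{Lower bounds for short query curves}\label{sec:lower}

Let $\ee_1,\dots,\ee_d$ be the standard basis. Put $\mu=1/100$ and $\kappa=20\eps$, and define $\eta$ by $\kappa=\mu^2\eta/4$. We choose $\eps_0$ so that $\eta\le\mu^2$. The construction uses the following finite sets:
\begin{compactitem}
\item $\Lambda=\eta\ZZ\cap[0,\mu]$;
\item for a unit vector $v$, a maximal $\sqrt\eta$-separated set $\Theta_v$ of unit vectors within distance $\mu$ of $v$;
\item a maximal $\eta$-separated set $\Psi$ of vectors of length at most $\mu$ that are orthogonal to $\ee_1$.
\end{compactitem}
By comparing volumes, their sizes are $\eps^{-1}$, $\eps^{-(d-1)/2}$ and $\eps^{-(d-1)}$, up to factors $2^{\pm\OO(d)}$. All thresholds $r$ in this section lie in $4+\Lambda$.

\subsection{Selectors}

Let $u_1,\dots,u_N$ be the points $(3+\lambda)\theta$ with $\lambda\in\Lambda$ and $\theta\in\Theta_{\ee_d}$, ordered by non-decreasing $\lambda$. Then $N=2^{\pm\OO(d)}\eps^{-(d+1)/2}$. For $u_i=(3+\lambda)\theta$, put $p_i(r)=u_i-(r+\kappa)\theta$.

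\begin{lemma}\label{lem:selector}
We have $\|p_i(r)-u_i\|=r+\kappa$, and $\|p_i(r)-u_{i'}\|\le r$ for all $i'<i$.
\end{lemma}
\begin{proof}
The first claim is clear. Write $p_i(r)=-b\theta$ with $b=r+\kappa-3-\lambda\ge1-\mu$, and let $u_{i'}=(3+\lambda')\theta'$. Then
\[
\|p_i(r)-u_{i'}\|^2=(r+\kappa-\lambda+\lambda')^2-b(3+\lambda')\|\theta-\theta'\|^2 .
\]
If $\lambda'<\lambda$, this is at most $(r+\kappa-\eta)^2\le r^2$. If $\lambda'=\lambda$, then $\theta'\ne\theta$, and it is at most $(r+\kappa)^2-2\eta\le r^2$.
\end{proof}

For the other end of the query we use $v_i=-u_{N+1-i}$ and $p'_i(r)=-p_{N+1-i}(r)$. Thus $p'_i(r)$ is at distance $r+\kappa$ from $v_i$, and at distance at most $r$ from every $v_{i'}$ with $i'>i$. We call the $u_i$ and $v_i$ \emph{selectors}. The points $u_i$, $v_i$, $p_i(r)$, $p'_i(r)$ lie within distance $1/10$ of $3\ee_d$, $-3\ee_d$, $-\ee_d$, $\ee_d$, respectively.

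\subsection{Gadgets}

Let $k\ge3$ and $\ell=k-2$. A \emph{gadget} consists of a threshold $r$, finite point sets $S_1,\dots,S_\ell$, and points $c_1,\dots,c_\ell$, such that every point of $S_j$ is at distance exactly $r$ from $c_j$.

\begin{lemma}\label{lem:gadgets}
There is a family $\mathcal G$ of $2^{\pm\OO(kd)}\eps^{-e+(d+1)/2}$ gadgets with the following properties.
\begin{compactenum}[(i)]
\item $|S_1|=|S_\ell|=1$ and $|S_j|=2^{\OO(d)}$ for all $j$. The points of $S_j$ lie within distance $1/10$ of $2\ee_1$, and $c_j$ lies within distance $1/10$ of $6\ee_1$.
\item For distinct gadgets $(r,S,c)$ and $(r',S',c')$, there are $j\in[\ell]$ and $x\in S'_j$ with $\|c_j-x\|\ge r+\kappa$.
\end{compactenum}
\end{lemma}
\begin{proof}
Call an index $j$ \emph{simple} if $j\in\{1,\ell\}$ or $d=1$, and \emph{conical} otherwise. A gadget is specified by the following parameters. The threshold $r$ is any element of $4+\Lambda$ if there is a conical index, and $r=4$ otherwise. Each index has a \emph{depth} $\lambda_j\in\Lambda$. In addition, a simple index has a parameter $\theta_j\in\Theta_{\ee_1}$, and a conical index has a parameter $y_j\in\Psi$.

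The sum $\sum_j\lambda_j$ takes at most $\ell|\Lambda|$ values. The family $\mathcal G$ consists of the parameter choices that give its most frequent value. The exponent of $1/\eps$ in $|\mathcal G|$ is then $(d-1)/2$ for $\ell=1$, it is $d$ for $\ell=2$, and it is $\ell-1$ for $d=1$. In the remaining case it is
\[
1+(\ell-1)+2\cdot\frac{d-1}2+(\ell-2)(d-1)=d(k-4)+d+1 .
\]
In every case this equals $e-(d+1)/2$.

We now define the points and compare two gadgets at one index $j$, which we omit from the notation. Let $\delta=\max_{x\in S'}\|c-x\|-r$.

\emph{Simple index.} Put $S=\{(2+\lambda)\theta\}$ and $c=(2+\lambda+r)\theta$. Then
\[
(r+\delta)^2=(r+\lambda-\lambda')^2+(2+\lambda+r)(2+\lambda')\|\theta-\theta'\|^2 .
\]
So $\delta\ge\lambda-\lambda'$. If $\lambda=\lambda'$ and $\theta\ne\theta'$, then $(r+\delta)^2\ge r^2+12\eta$, and thus $\delta\ge\eta$.

\emph{Conical index.} Let $\alpha=\arcsin\mu$ and $\omega=(1+\cos\alpha)/2$, so that $1-\omega\ge\mu^2/4$. Let $V$ be a $1$-net of the unit sphere of $\ee_1^\perp$ with $|V|=2^{\OO(d)}$. Then $\max_{v\in V}\langle y,v\rangle\ge\|y\|/2$ for all $y\in\ee_1^\perp$. Define the set of unit vectors
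\[
W=\{\ee_1\}\cup\{\cos\alpha\,\ee_1+\mu v: v\in V\},
\]
and put
\[
h=(\lambda+r-4)/\omega,\qquad c=(6+h)\ee_1+y,\qquad S=\{c-rw: w\in W\}.
\]
For $x=c'-r'w$ we have $\|c-x\|\ge\langle c-x,w\rangle=r'+\langle c-c',w\rangle$. Therefore
\begin{align*}
\delta&\ge r'-r+\max\Big(h-h',\ (h-h')\cos\alpha+\frac\mu2\|y-y'\|\Big)\\
&\ge r'-r+\omega(h-h')+\max\Big((1-\omega)|h-h'|,\ \frac\mu4\|y-y'\|\Big)\\
&=\lambda-\lambda'+\max\Big((1-\omega)|h-h'|,\ \frac\mu4\|y-y'\|\Big).
\end{align*}
The second line uses $\cos\alpha=\omega-(1-\omega)$, and the fact that the maximum of two terms is at least their average. Again $\delta\ge\lambda-\lambda'$. Suppose that $\lambda=\lambda'$. If $y\ne y'$, then $\delta\ge\mu\eta/4\ge\kappa$. If $r\ne r'$, then $|h-h'|\ge\eta$ and $\delta\ge\mu^2\eta/4=\kappa$.

Property (i) follows from $0\le h\le3\mu$ and $\|w-\ee_1\|\le1.01\mu$ for $w\in W$. For (ii), suppose first that the two gadgets have different vectors of depths. Their sums agree, so some $j$ has $\lambda_j-\lambda'_j\ge\eta\ge\kappa$. If the depths agree, then the gadgets differ in some $\theta_j$, in some $y_j$, or in $r$, and in the last case a conical index exists. We have shown $\delta\ge\kappa$ at some index in each of these cases.
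\end{proof}

\subsection{Putting everything together}

Assume that $k\ge4$, or that $k=3$ and $d\ge2$. The \emph{curve of a gadget} lists the points of $-S_1,S_2,\dots,(-1)^\ell S_\ell$, one set after the other. For $A\subseteq[N]\times\mathcal G$, let $X_A=C_1\circ\dots\circ C_N$. The \emph{section} $C_i$ consists of $v_i$, then the curves of all gadgets $g$ with $(i,g)\in A$, and then $u_i$. We insert the vertex $0$ before and after every selector and every gadget curve. For $i\in[N]$ and $g=(r,S,c)\in\mathcal G$, define the query
\[
q^{i,g}=p_i(r),\ -c_1,\ c_2,\ \dots,\ (-1)^\ell c_\ell,\ p'_i(r).
\]

\begin{lemma}\label{lem:reduction}
If $(i,g)\in A$, then $\df(X_A,q^{i,g})\le r$. Otherwise $\df(X_A,q^{i,g})\ge r+\kappa$.
\end{lemma}
\begin{proof}
Let $(i,g)\in A$. Match $(-1)^jc_j$ to $(-1)^jS_j$ in the copy of $g$ in $C_i$. Match all earlier vertices to $p_i(r)$ and all later vertices to $p'_i(r)$. The point $p_i(r)$ is within distance $3.2$ of $0$, of all gadget vertices, and of all $v_{i'}$. The only other vertices matched to it are the $u_{i'}$ with $i'<i$, which are covered by Lemma~\ref{lem:selector}. The argument for $p'_i(r)$ is symmetric.

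Conversely, consider a traversal of cost less than $r+\kappa<5$, and let $Y$ be the subcurve matched to the $\ell$ inner vertices of the query. These vertices are at distance more than $5$ from $0$. So $Y$ is a single selector, or it lies in the curve of one gadget. The first case is impossible. For $d\ge2$, a selector is at distance more than $5$ from all inner vertices. For $d=1$ we have $\ell\ge2$, and it is at distance more than $5$ from one of $-c_1$ and $c_2$.

So $Y$ lies in the curve of a gadget $g'=(r',S',c')$ in some section $C_{i'}$. All vertices before $Y$ are matched to $p_i(r)$, so $u_i$ is not among them, and $i'\le i$. Symmetrically, $v_i$ does not come after $Y$, so $i'\ge i$. Hence $(i,g')\in A$.

An inner query vertex can only be matched to gadget vertices whose first coordinate has the same sign as its own. The signs alternate. So each inner vertex is matched within one of the sets $\pm S'_j$, and consecutive inner vertices are matched within consecutive sets. There are $\ell$ vertices and $\ell$ sets, so $(-1)^jc_j$ is matched within $(-1)^jS'_j$. It is matched to the entire set: the first and last sets are singletons, and the others are contained in $Y$. By Lemma~\ref{lem:gadgets}(ii), $g'=g$.
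\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In the cases covered by Lemma~\ref{lem:reduction}, we have encoded $M=N|\mathcal G|=2^{\pm\OO(kd)}\eps^{-e}$ bits in a curve, and each bit is revealed by one query with a gap between $r$ and $r+\kappa$.

For $k=2$ we encode $A\subseteq[N]$ directly, with $r=4$. Let $C_i=v_i,u_i$ if $i\in A$, and $C_i=u_i,v_i$ otherwise. The $i$th query is $p_i(r),p'_i(r)$. If $i\in A$, matching everything up to $v_i$ to the first query vertex, and the rest to the second, costs at most $r$. If $i\notin A$, every traversal matches $u_i$ to the first query vertex or $v_i$ to the second, at cost $r+\kappa$. This encodes $M=N$ bits. It also covers $k=3$, $d=1$, because $e(3,1)=e(2,1)$.

Round all points to $\OO(\log(d/\eps))$ bits per coordinate, so that each distance changes by at most $\eps$. A correct answer is then below $r+6\eps$ if the bit is set, and at least $r+19\eps$ otherwise. The memory contents of an oracle for $X_A$ thus form a one-way protocol for the index problem, in which the receiver recovers any prescribed one of $M$ bits with probability at least $2/3$. Such a protocol sends $\Omega(M)$ bits, even with shared randomness~\cite{KNR99}. The curves have $2^{\OO(d)}kM$ vertices.
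\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Restrict the construction to one threshold $r$, chosen so that at most a factor $|\Lambda|=\OO(1/\eps)$ of the gadgets is lost. Take $n$ independent hard curves and translate them far apart. An ANN query with radius $r$ then reveals any chosen bit of any of them, and the bound for the index problem applies.

(ii) The query whose vertices are all $0$ shows that a curve $X'$ for $X=X_A$ lies within distance $4$ of the origin. Round its vertices with error at most $\eps$, using $\OO(d\log\eps^{-1})$ bits each. The rounded curve has distance less than $r+6\eps$ from the query of a bit that is set, and more than $r+14\eps$ from the query of any other bit. So it determines $A$, and for some $A$ its description has $\Omega(M)$ bits.
\end{proof}

\end{document}
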